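\documentclass{amsart}

\usepackage{amssymb}
\usepackage{youngtab}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{EXAMPLE}[THM]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Springer Fibers, Schubert Points, and a Single Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Springer fibers and Schubert varieties are two families of subvarieties of the flag variety. Precup and Tymoczko showed that a Springer fiber whose partition has at most three rows or at most two columns has the same Betti numbers as an explicit union of Schubert varieties. This paper gives a short proof that treats both kinds of partition together. Its main step is the exchange of two entries in a column-strict tableau.
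\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of a theorem of Precup and Tymoczko \cite{PT} that compares Springer fibers with unions of Schubert varieties. The ambient space for both is the variety $\B=GL_n(\C)/B$ of complete flags in $\C^n$, with $B$ the group of invertible upper-triangular matrices.

The Springer fiber $\B^X$ of a nilpotent matrix $X$ is the set of flags whose subspaces are all preserved by $X$. Up to isomorphism it depends only on the partition $\lambda$ of $n$ that lists the sizes of the Jordan blocks of $X$. Its irreducible components are indexed by the set $St(\lambda)$ of standard tableaux of shape $\lambda$ \cite{S}, and it is paved by affine cells indexed by the set $RS(\lambda)$ of row-strict tableaux of that shape \cite{T}.

The Schubert variety of $w\in S_n$ is the closure of the cell $C_w=BwB/B$. Precup and Tymoczko attach to each $T\in RS(\lambda)$ a permutation $w_T$, its \emph{Schubert point}, such that $C_{w_T}$ has the same dimension as the cell of $\B^X$ indexed by $T$. Their main theorem is the following, in which $P$ denotes the Poincar\'e polynomial.

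\begin{THM}[Precup--Tymoczko]\label{THM1}
Suppose that $\lambda$ has at most three rows or at most two columns, and that $X$ is nilpotent of Jordan type $\lambda$. Then
\[
P(\B^X,t)=P\Bigl(\,\bigcup_{T\in RS(\lambda)}\overline{C}_{w_T},\,t\Bigr)
\qquad\text{and}\qquad
\bigcup_{T\in RS(\lambda)}\overline{C}_{w_T}=\bigcup_{T\in St(\lambda)}\overline{C}_{w_T}.
\]
\end{THM}

(In \cite{PT} the first union is indexed by the permutation flags in $\B^X$. Lemma~\ref{paving} identifies these with $RS(\lambda)$.)

The difficulty is to show that every permutation below a Schubert point in Bruhat order is again a Schubert point. We do this in two steps. First, $w$ is a Schubert point if and only if some \emph{column}-strict tableau of shape $\lambda$ has at least
\[
a_q(w)=\#\{p<q: w(p)>w(q)\}
\]
boxes above the entry $q$, for every $q$. Second, if $w$ covers $v$, then a tableau with this property for $w$ has it for $v$ after at most one exchange of two entries.

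\begin{EXAMPLE}\label{intro example}
Let $\lambda=(2,2,1)$ and consider the tableaux
\[
F=\young(13,25,4)\qquad\text{and}\qquad F'=\young(14,25,3).
\]
The numbers of boxes above $1,\dots,5$ are $(0,1,0,2,1)$ in $F$ and $(0,1,2,0,1)$ in $F'$. For $w=31524$ the numbers $a_q(w)$ are $(0,1,0,2,1)$, so $F$ shows that $w$ is a Schubert point. It covers $v=31254$, for which they are $(0,1,1,0,1)$. The tableau $F$ fails for $v$ at $q=3$. Exchanging $3$ and $4$ gives $F'$, which works.
\end{EXAMPLE}

The only earlier proof of Theorem~\ref{THM1} that we know is the original one. It deletes a letter from a reduced word for $w_T$ and returns the word to normal form by a commutation rule with four cases. The intermediate shapes are then followed by one case analysis for three rows and by a different one for two columns. That proof also relies on the divisibility and dominance properties of the Garsia--Procesi monomials \cite{GP} and on a bijection of Mbirika \cite{M}. The proof here rewrites no words and does not use dominance order. Apart from textbook facts, the only result it quotes is the paving of $\B^X$ that underlies the statement of the theorem.

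The first of our two steps is known in the language of monomials. Mbirika matched row-strict tableaux with the Garsia--Procesi monomials \cite{M}. The description of these monomials as the divisors of those attached to standard tableaux goes back to \cite{GP}. It appears in terms of sub-Yamanouchi words in work of Gillespie \cite{Gi}, and in terms of shuffles of staircases in work of Griffin \cite{Gr} and of Rhoades, Yu, and Zhao \cite{RYZ}. A shuffle of staircases is what we call the sequence of depths of a column-strict tableau, and our induction follows the same recursion as \cite[Section~3]{Gr}. We include a complete proof. The new ingredient is the second step, Lemma~\ref{exchange}.

Section~\ref{background} recalls the geometry, and Section~\ref{points} characterizes Schubert points. Section~\ref{main} deduces Theorem~\ref{THM1} from the exchange lemma, which is proved in Section~\ref{cases}. Section~\ref{questions} contains two questions.

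\section{Geometric background and row-strict tableaux}\label{background}

This section fixes conventions and states the results that we quote.

Permutations are composed from right to left, $s_i=(i,i+1)$, and $\ell(w)$ is the number of inversions of $w$. We need two facts about Bruhat order \cite[Theorem~2.2.2 and Lemma~2.1.4]{BB}.
\begin{itemize}
\item If a reduced word for $v$ is a subword of a reduced word for $w$, then $v\le w$.
\item The permutation $w$ covers $v$ exactly when $v$ is obtained from $w$ by swapping two values $w(i)>w(j)$ with $i<j$, and no $q$ with $i<q<j$ satisfies $w(j)<w(q)<w(i)$.
\end{itemize}

A complex projective variety $Y$ that is paved by affine cells has no odd cohomology, and $P(Y,t)=\sum_k \dim H^{2k}(Y;\mathbb Q)\,t^k$ counts its cells by dimension. Every union of Schubert varieties is paved by the Schubert cells that it contains, where $C_v\cong\C^{\ell(v)}$ and $\overline{C}_w=\bigsqcup_{v\le w}C_v$. See \cite[Chapter~10 and Appendix~B]{F}.

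A \emph{diagram} is an array of $n$ boxes in left-justified rows. The rows may be empty and their lengths may come in any order; a partition has its longest row on top. A \emph{tableau} is a filling of a diagram that uses each of $1,\dots,n$ once. It is \emph{row-strict} if its rows increase to the right. A tableau of partition shape is \emph{column-strict} if its columns increase downward, and \emph{standard} if it is both row-strict and column-strict.

\begin{defn}\label{code of T}
For a row-strict tableau $T$, let $a_q(T)$ be the number of $p<q$ such that
\begin{enumerate}
\item $p$ lies above $q$ in the same column, or in a column to the right of $q$, and
\item the right-hand neighbor of $p$, if there is one, is larger than $q$.
\end{enumerate}
The \emph{code} of $T$ is $a(T)=(a_1(T),\dots,a_n(T))$.
\end{defn}

The number $a_q(T)$ is written $\ell_{q-1}$ in \cite{PT}. Its geometric meaning comes from \cite[Theorem~7.1]{T}.

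\begin{lem}[Tymoczko]\label{paving}
Number the boxes of $\lambda$ going up each column, taking the columns from left to right. Conjugate $X$ so that $X_{kj}$ is $1$ when box $j$ is the right-hand neighbor of box $k$, and is $0$ otherwise. For $w\in S_n$, let $T$ be the tableau with $w^{-1}(k)$ in box $k$. Then
\[
C_w\cap\B^X\ne\emptyset\iff wB\in\B^X\iff T\in RS(\lambda).
\]
The nonempty intersections form an affine paving of $\B^X$, and the cell indexed by $T$ has dimension $\sum_q a_q(T)$.
\end{lem}

We will read the code from rows. List the rows of a diagram from longest to shortest, breaking ties from top to bottom, and define the \emph{rank} of a row to be the number of rows listed before it. Let $T[q]$ be the row-strict tableau formed by the entries $1,\dots,q$ of $T$. Given condition (1), condition (2) says that $p$ ends a row of $T[q]$. For such $p$, condition (1) says that this row is listed before the row of $q$. Hence, as observed in \cite[Section~2]{PT},
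\begin{equation}\label{rank}
a_q(T)\ \text{ is the rank in $T[q]$ of the row containing $q$.}
\end{equation}

\section{Schubert points and column-strict tableaux}\label{points}

We first define Schubert points and then characterize them by inequalities. The partition $\lambda$ is arbitrary in this section.

The \emph{code} of $w\in S_n$ is $a(w)=(a_1(w),\dots,a_n(w))$, with $a_q(w)$ as in the introduction. Its entries sum to $\ell(w)$. For $0\le r<q$ put $\sigma_q(r)=s_{q-r}s_{q-r+1}\cdots s_{q-1}$, which is the empty word when $r=0$. The next lemma is standard.

\begin{lem}\label{strings}
If $0\le a_q<q$ for all $q$, then exactly one permutation has code $(a_1,\dots,a_n)$, and $\sigma_n(a_n)\cdots\sigma_2(a_2)$ is a reduced word for it. If $a_q(v)\le a_q(w)$ for all $q$, then $v\le w$.
\end{lem}

\begin{proof}
The permutation $\sigma_n(a_n)$ sends $n$ to $n-a_n$ and is increasing on $\{1,\dots,n-1\}$. Multiplying an element of $S_{n-1}$ on the left by $\sigma_n(a_n)$ therefore appends $a_n$ to its code. By induction the product has the stated code, and it is reduced because it has $\sum_q a_q$ letters. There are $n!$ sequences, so each is the code of only one permutation. The last claim holds because $\sigma_q(r)$ is a subword of $\sigma_q(r')$ when $r\le r'$.
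\end{proof}

\begin{defn}[Schubert points]
The \emph{Schubert point} of $T\in RS(\lambda)$ is
\[
w_T=\sigma_n(a_n(T))\cdots\sigma_2(a_2(T)).
\]
Equivalently, $w_T$ is the permutation with the same code as $T$. We write $W_\lambda=\{w_T:T\in RS(\lambda)\}$.
\end{defn}

A column-strict tableau is determined by the sets of entries in its columns. We treat its columns as sets, and sort them again whenever we move an entry from one column to another.

\begin{defn}[Depth]
The \emph{depth} $d_F(q)$ of an entry $q$ in a column-strict tableau $F$ is the number of boxes above $q$, that is, the number of smaller entries in its column. We say that $F$ \emph{bounds} a sequence $(a_1,\dots,a_n)$ of nonnegative integers if $a_q\le d_F(q)$ for all $q$. A sequence is \emph{$\lambda$-bounded} if some column-strict tableau of shape $\lambda$ bounds it.
\end{defn}

The following sorting argument is classical; its transpose is used in \cite[Section~3]{PT}.

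\begin{lem}\label{sorting}
Sorting the rows of a column-strict tableau $F$ gives a standard tableau $U$, and $a_q(U)=d_U(q)=d_F(q)$ for all $q$.
\end{lem}

\begin{proof}
The $k$ smallest entries of row $r+1$ of $F$ each have a smaller entry directly above them. So the $k$th smallest entry of row $r+1$ exceeds the $k$th smallest entry of row $r$, and $U$ is standard. No entry changes rows, so $d_U=d_F$. Each $U[q]$ has partition shape, so its rows are ranked from top to bottom and \eqref{rank} gives $a_q(U)=d_U(q)$.
\end{proof}

\begin{thm}\label{codes}
Let $\alpha$ be a diagram whose nonempty rows are those of $\lambda$ in some order. Then $T\mapsto a(T)$ is a bijection from the row-strict tableaux of shape $\alpha$ to the $\lambda$-bounded sequences. In particular, $T\mapsto w_T$ is injective on $RS(\lambda)$, and
\[
W_\lambda=\{w\in S_n: a(w)\text{ is $\lambda$-bounded}\}.
\]
\end{thm}

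\begin{proof}
Given $T$, let $F$ be the column-strict tableau of shape $\lambda$ with the same column sets as $T$. Each row of $T[q]$ listed before the row of $q$ is at least as long as that row, so it contributes an entry smaller than $q$ to the column of $q$. Thus $F$ bounds $a(T)$.

We now show by induction on $n$ that a $\lambda$-bounded sequence $a$ is the code of exactly one $T$. The case $n=0$ is trivial. For $n>0$, choose $F$ of shape $\lambda$ that bounds $a$. By Lemma~\ref{sorting} we may take $F$ to be standard. Let $c$ be the index of the column of $F$ containing $n$, and put $m=\lambda_{a_n+1}$. Since $n$ lies in row $a_n+1$ or lower, we have $1\le c\le m$.

The row of $\alpha$ of rank $a_n$ has length $m$. Let $\bar\alpha$ be $\alpha$ without the last box of this row. The partition $\bar\lambda$ corresponding to $\bar\alpha$ is $\lambda$ without the bottom box of column $m$. By \eqref{rank}, $T$ has code $a$ if and only if $T[n-1]$ has shape $\bar\alpha$ and code $(a_1,\dots,a_{n-1})$. So it suffices to show that this shorter sequence is $\bar\lambda$-bounded.

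If $c=m$, delete $n$ from $F$. If $c<m$, delete $n$ and move the bottom entry $x$ of column $m$ into column $c$. Either way we get a column-strict tableau of shape $\bar\lambda$. The depth of $x$ does not drop, because $F$ is standard and so the top $d_F(x)$ entries of column $c$ are smaller than $x$. No other depth drops, because only the largest entries of columns were removed. The new tableau therefore bounds $(a_1,\dots,a_{n-1})$.
\end{proof}

\begin{cor}\label{standard}
For each $w\in W_\lambda$ there is a $U\in St(\lambda)$ with $w\le w_U$.
\end{cor}

\begin{proof}
Choose $F$ of shape $\lambda$ that bounds $a(w)$, and sort its rows to get $U$. Then $a_q(w)\le d_F(q)=a_q(w_U)$ for all $q$ by Lemma~\ref{sorting}, so $w\le w_U$ by Lemma~\ref{strings}.
\end{proof}

\section{Deducing the main theorem}\label{main}

The theorem now reduces to one lemma, whose proof is the subject of Section~\ref{cases}.

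\begin{lem}[Exchange lemma]\label{exchange}
Let $F$ be a column-strict tableau with at most three rows or at most two columns. Suppose that $F$ bounds $a(w)$ and that $w$ covers $v$ in Bruhat order. Then $a(v)$ is bounded by $F$, or by a column-strict tableau obtained from $F$ by exchanging two entries between columns.
\end{lem}

\begin{thm}\label{ideal}
Suppose that $\lambda$ has at most three rows or at most two columns. If $w\in W_\lambda$ and $v\le w$, then $v\in W_\lambda$.
\end{thm}

\begin{proof}
An exchange preserves the shape of a tableau. So when $w$ covers $v$, the claim follows from Theorem~\ref{codes} and Lemma~\ref{exchange}. In general, descend from $w$ to $v$ along a chain of covers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM1}]
By Theorem~\ref{ideal}, the Schubert cells in $Y=\bigcup_{T\in RS(\lambda)}\overline{C}_{w_T}$ are exactly the cells $C_{w_T}$. By Theorem~\ref{codes}, distinct tableaux give distinct cells. Hence
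\[
P(Y,t)=\sum_{T\in RS(\lambda)}t^{\ell(w_T)}
=\sum_{T\in RS(\lambda)}t^{a_1(T)+\cdots+a_n(T)}=P(\B^X,t),
\]
where the last equality is Lemma~\ref{paving}. Corollary~\ref{standard} gives $Y=\bigcup_{T\in St(\lambda)}\overline{C}_{w_T}$.
\end{proof}

Precup and Tymoczko use the shape $(3,1,1,1)$ to show that the hypothesis on $\lambda$ is needed \cite[Section~4]{PT}. With codes, their example can be checked for all excluded shapes at once.

\begin{example}\label{sharp}
Suppose that $\lambda$ has at least four rows and at least three columns. Choose $U\in St(\lambda)$ whose first row begins $1,3,5$ and whose first column begins $1,2,4,6$. The code of $w_U$ begins $(0,1,0,2,0,3)$, so its first six values have the relative order $415263$. Swapping the values in positions $3$ and $6$ gives a permutation $v<w_U$ whose code begins $(0,1,1,2,0,1)$ and is otherwise unchanged. The code of $w_U$ has $\lambda_1$ zeros, so that of $v$ has $\lambda_1-1$. Every $\lambda$-bounded sequence has at least $\lambda_1$ zeros, and so $v\notin W_\lambda$.
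\end{example}

\section{The three row and two column cases}\label{cases}

We prove the exchange lemma for both kinds of shape together. The hypothesis on the shape is used only in Step~2.

\begin{proof}[Proof of Lemma~\ref{exchange}]
Let $v$ be obtained from $w$ by swapping $w(i)>w(j)$, where $i<j$. Call an index $q$ with $i<q\le j$ \emph{low} if $w(q)\le w(j)$ and \emph{high} if $w(q)>w(i)$. Since $w$ covers $v$, every such index is either low or high. The index $j$ is low.

For $q\notin\{i,j\}$ we have $a_q(v)=a_q(w)$. This is clear if $q<i$ or $q>j$, and otherwise it holds because $w(q)$ compares in the same way with $w(i)$ and $w(j)$. Also $a_j(v)\le a_j(w)$, since $v(j)>w(j)$ and the first $j$ values of $v$ and $w$ form the same set. Thus
\begin{equation}\label{others}
a_q(v)\le d_F(q)\qquad\text{for all }q\ne i.
\end{equation}

Let $I$ and $J$ be the columns of $F$ containing $i$ and $j$. For any column $K$, let $b(K)$ be the number of its entries that are less than $i$, so that $d_F(i)=b(I)$. If $a_i(v)\le b(I)$, then $F$ bounds $a(v)$. We may therefore assume that
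\begin{equation}\label{assume}
a_i(w)\le b(I)<a_i(v).
\end{equation}

Write $h(q)$ for the number of high indices less than $q$. If $q$ is low, then $w(p)>w(q)$ holds for $p=i$, for every high $p$, and for the $a_i(v)$ indices $p<i$ with $w(p)>w(j)$. Hence
\begin{equation}\label{low}
d_F(q)\ \ge\ a_q(w)\ \ge\ a_i(v)+1+h(q)\qquad\text{for all low }q.
\end{equation}

\smallskip
\emph{Step 1. Every column $K$ that contains a low index has $b(K)\ge a_i(v)$.}
Let $q$ be the smallest low index in $K$. Each entry above $q$ is less than $i$, equal to $i$, or high. So $d_F(q)\le b(K)+1+h(q)$, and \eqref{low} gives the claim. In particular $b(J)\ge a_i(v)$. By \eqref{assume}, the column $I$ contains no low index, and so $I\ne J$.

\smallskip
\emph{Step 2. Every high index lies in $I$ or $J$.}
If $F$ has at most two columns, this holds because $I\ne J$. If $F$ has at most three rows, then \eqref{low} and \eqref{assume} give $2\ge d_F(j)\ge 2+h(j)$, so there are no high indices.

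\smallskip
\emph{Step 3. The exchange.}
Let $k$ be the smallest high index in $J$, or let $k=j$ if there is none. By Steps 1 and 2, the entries of $I$ strictly between $i$ and $k$ are exactly the high indices less than $k$. Form $F'$ from $F$ by moving $i$ to $J$ and $k$ to $I$. We check that $a_q(v)\le d_{F'}(q)$ for every $q$.
\begin{itemize}
\item If $q=i$, then $d_{F'}(i)=b(J)\ge a_i(v)$ by Step 1.
\item Suppose that $q=k$ or that $q$ is a high index less than $k$. Then $d_{F'}(q)=b(I)+h(q)$. Since $v(q)\ge w(i)$, an index $p<q$ with $v(p)>v(q)$ is either high, or satisfies $p<i$ and $w(p)>w(i)$. So $a_q(v)\le a_i(w)+h(q)\le d_{F'}(q)$ by \eqref{assume}.
\item Any other $q$ has $d_{F'}(q)\ge d_F(q)$. Indeed, among the entries that stay in their columns, only those of $I$ between $i$ and $k$ lose depth. So \eqref{others} applies.
\end{itemize}
Thus $F'$ bounds $a(v)$.
\end{proof}

Example~\ref{intro example} has $k=j$. The next example shows why a smaller $k$ is sometimes needed.

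\begin{example}
Let $F$ have columns $\{1,2,4,5\}$ and $\{3\}$. It bounds the code $(0,1,0,0,3)$ of $w=31452$. Taking $i=3$ and $j=5$ gives $v=31254$, with code $(0,1,1,0,1)$. Exchanging $i$ with $j$ would leave $5$ at depth $0$, which is too small. The index $4$ is high and lies in $J$, so the proof takes $k=4$. The new columns are $\{1,2,3,5\}$ and $\{4\}$, and the depths $(0,1,2,0,3)$ bound $a(v)$.
\end{example}

\section{Open Questions}\label{questions}

By Example~\ref{sharp}, the Schubert points of any other shape are not closed under Bruhat order. This does not settle the following question, raised in \cite[Section~4]{PT}.

\begin{question}
If $\lambda$ contains $(3,1,1,1)$, does some other union of Schubert varieties have the Betti numbers of $\B^X$?
\end{question}

Column-strict tableaux also occur geometrically. They index the components of a disjoint union of Richardson varieties that degenerates to $\B^X$. Spink and Tewari study this degeneration, which they attribute to Precup \cite{ST}.

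\begin{question}
Can the exchange in Lemma~\ref{exchange} be explained by the geometry of these components?
\end{question}

\begin{thebibliography}{RYZ}

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, New York, 2005.

\bibitem[F]{F} W.~Fulton, \emph{Young tableaux}, London Mathematical Society Student Texts 35, Cambridge University Press, Cambridge, 1997.

\bibitem[GP]{GP} A.~M. Garsia and C.~Procesi, \emph{On certain graded $S_n$-modules and the $q$-Kostka polynomials}, Adv. Math. \textbf{94} (1992), 82--138.

\bibitem[Gi]{Gi} M.~Gillespie, \emph{A combinatorial approach to the $q,t$-symmetry relation in Macdonald polynomials}, Electron. J. Combin. \textbf{23} (2016), no.~2.

\bibitem[Gr]{Gr} S.~T. Griffin, \emph{Ordered set partitions, Garsia--Procesi modules, and rank varieties}, Trans. Amer. Math. Soc. \textbf{374} (2021), 2609--2660; arXiv:2004.00788.

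\bibitem[M]{M} A.~Mbirika, \emph{A Hessenberg generalization of the Garsia--Procesi basis for the cohomology ring of Springer varieties}, Electron. J. Combin. \textbf{17} (2010), Research Paper 153.

\bibitem[PT]{PT} M.~Precup and J.~Tymoczko, \emph{Springer fibers and Schubert points}, European J. Combin. \textbf{76} (2019), 10--26; arXiv:1701.03502.

\bibitem[RYZ]{RYZ} B.~Rhoades, T.~Yu, and Z.~Zhao, \emph{Harmonic bases for generalized coinvariant algebras}, Electron. J. Combin. \textbf{27} (2020), no.~4.

\bibitem[S]{S} N.~Spaltenstein, \emph{The fixed point set of a unipotent transformation on the flag manifold}, Indag. Math. \textbf{38} (1976), 452--456.

\bibitem[ST]{ST} H.~Spink and V.~Tewari, \emph{The Springer geometry of Specht polynomials, and Schubert cycle positivity for two-row Springer fiber components}, preprint, 2026; arXiv:2607.17487.

\bibitem[T]{T} J.~S. Tymoczko, \emph{Linear conditions imposed on flag varieties}, Amer. J. Math. \textbf{128} (2006), 1587--1604.

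\end{thebibliography}

\end{document}
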